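\documentclass[11pt]{amsart}

\usepackage{amsmath, amssymb, amsfonts, enumitem, hyperref}
\calclayout

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\htt}{ht}
\DeclareMathOperator{\spn}{span}

\begin{document}
\title{Short Proofs for Separable Elements in Weyl Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short proofs of the two theorems of Gaetz and Gao on separable elements of finite Weyl groups. The first says that the weak order ideals above and below such an element are rank-symmetric and rank-unimodal, with rank generating functions multiplying to that of the group. We obtain it by specializing one identity in three ways. The second characterizes separable elements by ten forbidden root system patterns. In place of the original type-by-type and computer-assisted argument, we write a highest root as a shortest sum of inversions and their negatives. This reduces the theorem uniformly to rank at most three, where it is easily proven by hand.
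\end{abstract}
\maketitle

\section{Introduction and Preliminaries} \label{sec:intro}

The \emph{separable} permutations are those built from the one-element permutation by direct and skew sums. Equivalently, they contain neither 3142 nor 2413 \cite{Bose}. Wei \cite{Wei} discovered that each of them factors the rank generating function of the weak order on the symmetric group, and asked for a version of this result in other Weyl groups.

Gaetz and Gao \cite{GG1} supplied one. They defined separable elements in every finite Weyl group $W$ and proved two theorems about them. The first (Theorem~\ref{thm:main} below) states that the weak order intervals $[e,w]$ and $[w,w_0]$ of a separable element $w$ are rank-symmetric and rank-unimodal, and that their rank generating functions have product $\sum_{u\in W}q^{\ell(u)}$. The second (Theorem~\ref{thm:patterns}) identifies the minimal non-separable patterns, in the sense of Billey and Postnikov \cite{BP}. Separable elements have since been related to splittings of $W$ \cite{GG2,GG3}, canonical bases \cite{GY}, graph associahedra \cite{GG2,GO}, and commutators in the group algebra \cite{AG}.

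In this paper we reprove both theorems in full, using no result of these works. The original proof of the first theorem carries all of its assertions through the recursive definition, after studying how restriction interacts with simple reflections. Ours reads them off from a single identity that does not involve $w$ (Lemma~\ref{lem:independent}). As in \cite{GG1}, unimodality rests on Stanley's theorem on parabolic quotients \cite{Stanley80}, which we use for nothing else.

The larger saving is in the second theorem. The proof in \cite{GG1}, the only one we know of, quotes the type $A$ case, analyzes the branches of the Dynkin diagrams of types $D$ and $E$, argues separately in types $B$ and $C$, and uses a computer in types $E_6$, $E_7$, $E_8$ and $F_4$. We show by one type-free argument (Lemma~\ref{lem:three}) that an obstruction to separability always appears in rank at most three. No root system of higher rank is ever examined.

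We finish this section by fixing notation, and Section~\ref{sec:quotients} collects what we need about parabolic quotients. The first theorem is stated in Section~\ref{sec:separable} and proven in Section~\ref{sec:proof-main}. The second is stated in Section~\ref{sec:patterns} and proven in Section~\ref{sec:proof-patterns}.

\subsection{Rank functions of posets}
A finite ranked poset $P$ with ranks $P_0,\ldots,P_r$ has \emph{rank generating function} $F(P)=\sum_i|P_i|q^i$. A polynomial of degree $r$ is \emph{symmetric} if its coefficients $a_0,\ldots,a_r$ satisfy $a_i=a_{r-i}$, and \emph{unimodal} if they weakly increase and then weakly decrease. We call $P$ \emph{rank-symmetric} or \emph{rank-unimodal} when $F(P)$ has the corresponding property.

\begin{lemma}[see \cite{Stanley89}]\label{lem:product}
A product of symmetric unimodal polynomials with nonnegative coefficients is symmetric and unimodal.
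\end{lemma}

\subsection{Root systems and Weyl groups}
Let $\Phi$ be a finite reduced crystallographic root system of rank $n$, with simple roots $\Delta$, positive roots $\Phi^+$, inner product $(\,,\,)$, and Weyl group $W=W(\Phi)$ with longest element $w_0$. The \emph{height} $\htt$ is the linear function equal to $1$ on $\Delta$. The \emph{inversion set} of $w\in W$ is
\[
I(w)=\{\beta\in\Phi^+ : w\beta\notin\Phi^+\}.
\]
We order $W$ by left weak order, and write $\Lambda_w=[e,w]$ and $V_w=[w,w_0]$. The rank of $u$ is $\ell(u)$ in $\Lambda_w$, and $\ell(u)-\ell(w)$ in $V_w$. The following facts can be found in \cite{BB,Humphreys}.

\begin{enumerate}[label=(R\arabic*)]
\item\label{R1} We have $\ell(w)=|I(w)|$ and $I(w_0w)=\Phi^+\setminus I(w)$. Also, $u\le w$ if and only if $I(u)\subseteq I(w)$.
\item\label{R2} If $w=s_{\gamma_k}\cdots s_{\gamma_1}$ is reduced, with $\gamma_j\in\Delta$, then $I(w)$ consists of the roots $s_{\gamma_1}\cdots s_{\gamma_{j-1}}\gamma_j$ for $1\le j\le k$.
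\item\label{R3} If $\beta,\gamma\in\Phi$ and $(\beta,\gamma)>0$, then $\beta-\gamma$ is a root or zero.
\item\label{R4} The irreducible root systems of rank at most three are $A_1$, $A_2$, $B_2$, $G_2$, $A_3$, $B_3$ and $C_3$.
\end{enumerate}

For a linear subspace $U$, the \emph{subsystem} $\Psi=\Phi\cap U$ is a root system with positive roots $\Phi^+\cap U$. The \emph{restriction} $w|_\Psi$ is the unique element of $W(\Psi)$ whose inversion set is $I(w)\cap\Psi$ \cite{BP}. For $J\subseteq\Delta$ we put $\Phi_J=\Phi\cap\spn J$.

Given $w$, we color the roots as in \cite{GG1}, except that we include the negative roots: $\beta\in\Phi$ is \emph{black} if $\beta$ and $w\beta$ have opposite signs, and \emph{white} otherwise. Thus the black roots are the inversions and their negatives. Restriction preserves colors, and replacing $w$ by $w_0w$ exchanges them.

\section{A Special Case: Parabolic Quotients} \label{sec:quotients}

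For $J\subseteq\Delta$, let $W_J=W(\Phi_J)\subseteq W$, with longest element $w_0(J)$, and let
\[
W^J=\{x\in W: x\Phi_J^+\subseteq\Phi^+\}.
\]
An element of $W_J$ has the same inversions in $\Phi$ as in $\Phi_J$. Every $u\in W$ factors uniquely as $u=xv$ with $x\in W^J$ and $v\in W_J$, and then $\ell(u)=\ell(x)+\ell(v)$ \cite[Section 2.4]{BB}. By \ref{R1}, $W^J$ is the ideal $\Lambda_{w_0w_0(J)}$. The next statement is a classical special case of Theorem~\ref{thm:main}.

\begin{proposition}\label{prop:quotient}
The polynomial $F(W^J)=\sum_{x\in W^J}q^{\ell(x)}$ has degree $|\Phi^+\setminus\Phi_J|$, has constant and leading coefficients $1$, and is symmetric and unimodal.
\end{proposition}
\begin{proof}
The involution $x\mapsto w_0xw_0(J)$ of $W^J$ sends elements of length $k$ to elements of length $|\Phi^+\setminus\Phi_J|-k$, and only $e$ has length $0$. This gives everything except unimodality, which is Stanley's theorem \cite{Stanley80}, a consequence of the hard Lefschetz theorem.
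\end{proof}

\section{Separable elements} \label{sec:separable}

A simple root $\alpha$ is a \emph{pivot} of $w$ if all roots in which $\alpha$ has nonzero coefficient have the same color.

\begin{definition}[{\cite[Definition 3.1]{GG1}}]\label{def:separable}
An element $w\in W(\Phi)$ is \emph{separable} in each of the following cases, and in no others:
\begin{itemize}
\item $\Phi$ has rank at most one;
\item $\Phi$ is reducible, and the restriction of $w$ to each irreducible component is separable;
\item $\Phi$ is irreducible, and $w$ has a pivot $\alpha$ for which the restriction of $w$ to $\Phi_{\Delta\setminus\{\alpha\}}$ is separable.
\end{itemize}
\end{definition}

We begin by unwinding this recursion. An ordering $\alpha_1,\ldots,\alpha_n$ of $\Delta$ partitions $\Phi^+$ into \emph{layers}
\[
L_i=\Phi^+_{J_i}\setminus\Phi_{J_{i-1}},\qquad\text{where } J_i=\{\alpha_1,\ldots,\alpha_i\}.
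\]
So $L_i$ consists of the positive roots in which $\alpha_i$ is the last simple root to appear.

\begin{lemma}\label{lem:layers}
If $w$ is separable, then $\Delta$ can be ordered so that every layer is monochromatic.
\end{lemma}
\begin{proof}
Induct on the rank, the case $n\le1$ being trivial. If $\Phi$ is reducible, concatenate orderings for its components. Each root lies in one component, so the layers are those of the components. If $\Phi$ is irreducible, take $\alpha$ as in Definition~\ref{def:separable}, order $\Delta\setminus\{\alpha\}$ by induction, and put $\alpha$ last. The one new layer is monochromatic because $\alpha$ is a pivot.
\end{proof}

\begin{remark}
Lemma~\ref{lem:layers} is a form of a known description. Separable elements are described by nested sets in \cite[Theorem 7]{GG2}, by longest elements of parabolic subgroups in \cite{GG2,GY}, and as vertices of nested cubes in \cite{GO}.
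\end{remark}

We can now state the first theorem.

\begin{theorem}[{\cite[Theorem 3.9]{GG1}}]\label{thm:main}
For every separable $w\in W$, the posets $\Lambda_w$ and $V_w$ are rank-symmetric and rank-unimodal, and
\[
F(\Lambda_w)F(V_w)=F(W).
\]
\end{theorem}

\section{Proof of Theorem \ref{thm:main}} \label{sec:proof-main}

The point is that the numbers of inversions in the different layers are independent statistics on $W$.

\begin{lemma}\label{lem:independent}
Fix any ordering of $\Delta$, and let $f_i=F\big((W_{J_i})^{J_{i-1}}\big)$. Then
\begin{equation}\label{eq:independent}
\sum_{u\in W}\ \prod_{i=1}^n q_i^{|I(u)\cap L_i|}=\prod_{i=1}^n f_i(q_i).
\end{equation}
\end{lemma}
\begin{proof}
Let $J=J_{n-1}$ and write $u=xv$ with $x\in W^J$ and $v\in W_J$. Since $v$ permutes $\Phi_J$ and $x$ preserves the sign of each root in $\Phi_J$, we have $I(u)\cap\Phi_J=I(v)$. The remaining $\ell(x)$ inversions of $u$ lie in $L_n$. So the left side of \eqref{eq:independent} is $f_n(q_n)$ times the same sum for $W_J$, and we induct on $n$.
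\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Order $\Delta$ as in Lemma~\ref{lem:layers}, so that $I(w)=\bigcup_{i\in B}L_i$ for some $B\subseteq\{1,\ldots,n\}$. By Proposition~\ref{prop:quotient}, each $f_i$ has constant term $1$ and leading term $q^{|L_i|}$.

By \ref{R1}, $u\le w$ means that $|I(u)\cap L_i|=0$ for all $i\notin B$. So $F(\Lambda_w)$ is obtained from \eqref{eq:independent} by setting $q_i=0$ for $i\notin B$ and the other variables to $q$. Likewise $u\ge w$ means that $|I(u)\cap L_i|=|L_i|$ for all $i\in B$. So $F(V_w)$ is obtained by extracting the coefficient of $\prod_{i\in B}q_i^{|L_i|}$ and setting the other variables to $q$. Finally, $F(W)$ is obtained by setting every variable to $q$. Hence
\[
F(\Lambda_w)=\prod_{i\in B}f_i,\qquad F(V_w)=\prod_{i\notin B}f_i,\qquad F(W)=\prod_{i=1}^nf_i.
\]
This gives the factorization. Symmetry and unimodality follow from Proposition~\ref{prop:quotient} and Lemma~\ref{lem:product}.
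\end{proof}

\begin{remark}
The resulting product formula for $F(\Lambda_w)$ appears, in terms of nested sets, in \cite[Theorem 7]{GG2}.
\end{remark}

\section{Pattern avoidance} \label{sec:patterns}

The \emph{patterns} contained in $w$ are its restrictions $(w|_\Psi,\Psi)$ to subsystems, considered up to isomorphism, and $w$ \emph{avoids} all other patterns \cite{BP}. Let $\mathcal P$ consist of the following ten patterns:
\begin{enumerate}[label=(\roman*)]
\item the permutations 3142 and 2413, in type $A_3$;
\item the two elements of length $2$ in type $B_2$;
\item the six elements of length $2$, $3$ or $4$ in type $G_2$.
\end{enumerate}

\begin{definition}
A nonzero subspace $U$ is \emph{bispanned} (with respect to $w$) if it is spanned by the black roots it contains, and also by the white roots it contains.
\end{definition}

The second theorem of Gaetz and Gao \cite[Proposition 5.2 and Theorem 5.3]{GG1} is the equivalence of (a) and (d) below, together with the last three sentences of the statement.

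\begin{theorem}\label{thm:patterns}
The following conditions on $w\in W(\Phi)$ are equivalent:
\begin{enumerate}[label=\textup{(\alph*)}]
\item $w$ is separable;
\item some ordering of $\Delta$ has all layers monochromatic;
\item no subspace is bispanned;
\item $w$ avoids every pattern in $\mathcal P$.
\end{enumerate}
Every pattern contained in a separable element is separable. The minimal non-separable patterns are exactly the members of $\mathcal P$. In simply-laced type, $w$ is separable if and only if it avoids $3142$ and $2413$.
\end{theorem}

\begin{remark}
In type $A$, condition (c) is modeled on Seinsche's theorem \cite{Seinsche}: if a graph on at least two vertices and its complement are both connected, then the graph has an induced path on four vertices. Colorings by the layers of a flag have also been studied for finite projective geometries, under the name \emph{targets} \cite{NN,MO}, and a reduction to rank three for modular matroids is proven in \cite{Chun}. Root systems are not modular in general, and we do not use these results.
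\end{remark}

\section{Proof of Theorem \ref{thm:patterns}} \label{sec:proof-patterns}

As in \cite{GG1}, the task is to show that an element avoiding $\mathcal P$ has a pivot. We prove that the absence of a pivot forces a bispanned subspace of dimension at most three, and that such a subspace contains a pattern from $\mathcal P$.

\subsection{Reduction to rank three}

\begin{lemma}\label{lem:three}
Suppose that $n\ge1$ and $w$ has no pivot. Then some subspace of dimension at most three is bispanned.
\end{lemma}
\begin{proof}
Let $\theta$ be a root of maximum height. The statement is symmetric in the two colors, so after replacing $w$ by $w_0w$ if necessary, we may assume that $\theta$ is white.

In \ref{R2}, the $j$th inversion differs from $\gamma_j$ by an integer combination of $\gamma_1,\ldots,\gamma_{j-1}$. So $I(w)$ generates the same lattice as $\gamma_1,\ldots,\gamma_k$. Every simple root occurs among the $\gamma_j$, since a missing one would appear in no black root and would be a pivot. As the black roots are closed under negation, every root $\delta$ is therefore a sum of black roots, with repetitions allowed. Let $d(\delta)$ be the least number of terms in such a sum. Thus $d(\delta)=1$ exactly when $\delta$ is black.

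We claim that $d(\theta)\ge3$. Otherwise $\theta=a+b$ with $a$ and $b$ black. Both are positive, since neither has greater height than $\theta$. Then $w\theta=wa+wb$ is negative, although $\theta$ is white.

Next, let $\delta=\beta_1+\cdots+\beta_m$ be a root written as a sum of $m=d(\delta)\ge2$ black roots. Since $(\delta,\delta)>0$, some $(\delta,\beta_i)$ is positive, and $\delta\ne\beta_i$ because $\delta$ is white. By \ref{R3}, $\delta-\beta_i$ is a root, and minimality of $m$ gives $d(\delta-\beta_i)=m-1$. Descending from $\theta$ in this way, we reach a root
\[
\delta=a+b+c,\qquad d(\delta)=3,
\]
where $a,b,c$ are black. By one more step of the descent, we may label them so that $a+b$ is a root.

Because $d(\delta)=3$, none of $a+b$, $a+c$, $b+c$ is zero or a black root. Now
\[
0<(a+b,\delta-c)=(\delta,a)+(\delta,b)+(a,-c)+(b,-c).
\]
Some term on the right is positive, so by \ref{R3} one of $b+c=\delta-a$ and $a+c=\delta-b$ is a root. Exchanging $a$ and $b$ if needed, say that $b+c$ is a root. The black roots $a,\,b,\,c$ and the white roots $a+b,\ b+c,\ a+b+c$ then span the same subspace.
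\end{proof}

\begin{example}
For $w=2413$, the shortest expression for the highest root is
\[
e_1-e_4=(e_1-e_3)+(e_3-e_2)+(e_2-e_4).
\]
The roots $a,b,c$ need not be independent. In type $B_2$, with $I(w)=\{e_1-e_2,\,e_1\}$, we get $e_1+e_2=e_1+(e_2-e_1)+e_1$.
\end{example}

\begin{remark}
The inner product computation above is the familiar root-theoretic form of the Jacobi identity. A related configuration of six roots is used, in simply-laced type, in \cite[Section 6.1]{GG1}.
\end{remark}

\subsection{Rank at most three}

\begin{lemma}\label{lem:small}
If a subspace $U$ of dimension at most three is bispanned, then $w$ contains a pattern from $\mathcal P$.
\end{lemma}
\begin{proof}
The span of each irreducible component of $\Phi\cap U$ is again bispanned. Restricting $w$ to one component, we may assume that $\Phi$ is irreducible of rank $n\le3$ and that the roots of each color span $\spn\Phi$. In particular,
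\begin{equation}\label{eq:count}
n\le\ell(w)\le|\Phi^+|-n.
\end{equation}
We go through the list \ref{R4}. For $n\le2$, the inequalities \eqref{eq:count} exclude $A_1$ and $A_2$, and say in types $B_2$ and $G_2$ that $w$ is one of the patterns (ii) or (iii).

In type $A_3$ they give $\ell(w)=3$, so $w$ is one of 3142, 2413, 1432, 4123, 2341, 3214. For the last four, all roots involving $e_1$, or all roots involving $e_4$, have one color, so the other color does not span. Hence $w$ is a pattern (i).

In types $B_3$ and $C_3$, the positive roots are, up to positive scalars, the vectors $e_i$ and $e_i\pm e_j$ with $i<j$. Put $x_i=\htt(we_i)$. A positive root $\sum_ic_ie_i$ is white or black according as $\sum_ic_ix_i$ is positive or negative. Replacing $w$ by $w_0w=-w$ exchanges the colors and preserves containment of a pattern (ii), so we may assume $x_1>0$.

Suppose that $x_i$ and $x_i+x_j$ have opposite signs for some $i<j$. Then $x_j$ has the sign of $x_i+x_j$, while $x_i-x_j$ has the sign of $x_i$. Exactly two of the four positive roots in $\spn(e_i,e_j)$ are then black, so $w$ contains a pattern (ii).

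Otherwise $x_i+x_j$ has the sign of $x_i$ for all $i<j$ (compare \cite[Section 6.2.1]{GG1}). In particular $x_1+x_2>0$ and $x_1+x_3>0$. There are three possibilities.
\begin{itemize}
\item If $x_2<0$, then $x_1-x_2>0$ and $x_1-x_3=(x_1+x_2)-(x_2+x_3)>0$. So all black roots lie in $\spn(e_2,e_3)$.
\item If $x_2>0>x_3$, then $x_1\pm x_3$ and $x_2\pm x_3$ are positive. So all black roots lie in $\spn(e_1-e_2,e_3)$.
\item If $x_2>0$ and $x_3>0$, then all black roots lie in $\spn(e_1-e_2,e_2-e_3)$.
\end{itemize}
Each contradicts the assumption that the black roots span.
\end{proof}

\subsection{Completing the proof}

\begin{proof}[Proof of Theorem~\ref{thm:patterns}]
The implication (a)$\Rightarrow$(b) is Lemma~\ref{lem:layers}.

For (b)$\Rightarrow$(c), let $U$ be a nonzero subspace of $\spn\Phi$, and take the least $i$ with $U\subseteq\spn J_i$. The roots of $U$ outside $\spn J_{i-1}$ lie in $\pm L_i$, so they have one color. The roots of the other color lie in the proper subspace $U\cap\spn J_{i-1}$.

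For (c)$\Rightarrow$(d), we check that both colors span in each member of $\mathcal P$. In (ii) and (iii), each color has at least two positive roots. In (i), the two color classes of positive roots are
\[
\{e_1-e_2,\ e_1-e_4,\ e_3-e_4\}\quad\text{and}\quad\{e_1-e_3,\ e_2-e_3,\ e_2-e_4\},
\]
and each is linearly independent.

For (d)$\Rightarrow$(a), induct on the rank, the case $n\le1$ being trivial. Condition (d) passes to restrictions, so the restriction of $w$ to every proper subsystem is separable. This settles the case of reducible $\Phi$. For irreducible $\Phi$ it remains only to find a pivot, and one exists by Lemmas~\ref{lem:three} and~\ref{lem:small}.

Since (d) passes to restrictions, so does separability. No member of $\mathcal P$ properly contains another, because the proper subsystems of $A_3$, $B_2$ and $G_2$ are simply laced of rank at most two. So $\mathcal P$ is exactly the set of minimal non-separable patterns. Finally, a simply-laced root system has no subsystem of type $B_2$ or $G_2$, which gives the last assertion.
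\end{proof}

\end{document}
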